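\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\qq{{\mathbb Q}}
\def\al{\alpha}
\def\be{\beta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cX{{\mathcal X}}
\def\ol{\overline}
\def\stb{,\ldots ,}

\begin{document}

\title{Self-similar quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polygon is self-similar if it can be cut into two or more polygons similar to
it. Laczkovich pointed out that no characterization of self-similar
quadrilaterals is known. We show that, up to similarity, all but countably many
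of them are trapezoids or cyclic quadrilaterals. For these two classes we give a
necessary condition in terms of algebraic conjugates. We prove that it is also
sufficient when the angles satisfy an explicit condition, which holds for
generic algebraic quadrilaterals and for all algebraic quadrilaterals with a
right angle.

Every trapezoid with parallel sides in the ratio $\la >1$ is self-similar if and
only if $\la$ is algebraic and its conjugates other than $\la ^{\pm 1}$ lie on the
unit circle. Every cyclic quadrilateral with rational sides is self-similar.
Apart from parallelograms, the self-similar trapezoids or cyclic quadrilaterals
with any prescribed angles form a countable dense set of shapes.
\end{abstract}

\section{Introduction}

Whether a polygon can be cut into pieces of one shape often depends on the
algebraic conjugates of that shape. Laczkovich introduced conjugate tilings in
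\cite{L1}, and used them in \cite{L2} to restrict the triangles that tile a
regular polygon. The right triangles and the rectangles that tile the square
are characterized by conditions on conjugates \cite{L1,Sz,FR,LS}.

Here we study the case when the pieces are similar to the polygon itself. A
polygon $Q$ is {\it self-similar} if it is the union of $n\ge 2$ nonoverlapping
polygons similar to $Q$. Reflections are allowed, and the pieces may have
different sizes. If they can be chosen congruent, $Q$ is a {\it reptile}.
Triangles and parallelograms are reptiles.

Building on work of Osburg, Laczkovich proved that every quadrilateral reptile
is a trapezoid \cite{L3}. He observed there that kites with two right angles are
self-similar, and recorded the characterization of self-similar quadrilaterals
as an open problem. If affine images are allowed as pieces, then every convex
quadrilateral can be cut into copies of itself \cite{HR}. For families of
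self-similar polygons see \cite{R}. We give an arithmetical answer to
Laczkovich's problem for generic algebraic quadrilaterals. The cases left open
are listed in Remark \ref{r}.

\subsection{Main results}
By Theorem \ref{t5} below, we lose at most countably many shapes by assuming that
$Q=ABCD$ is a trapezoid or a cyclic quadrilateral. Suppose it is not a
parallelogram. Then $Q$ is obtained from a triangle $ABE$ by cutting off a
similar triangle, where $C\in BE$ and $D\in AE$. Let $\al \le \be$ be the angles at
$A$ and $B$, and write $a=|AB|$, $b=|CD|$. There are two cases:
\begin{itemize}
\item the {\it trapezoid case}, when $CD$ is parallel to $AB$;
\item the {\it cyclic case}, when $\al <\be$ and $Q$ has angles $\pi -\al$ at $C$ and
$\pi -\be$ at $D$.
\end{itemize}
(A cyclic quadrilateral that is not a trapezoid has two such representations,
and either may be used.) The angles are described by the numbers
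$$p=\frac{|AE|^2}{a^2}=\frac{\sin ^2 \be}{\sin ^2 (\al +\be )},\qquad
q=\frac{|BE|^2}{a^2}=\frac{\sin ^2 \al}{\sin ^2 (\al +\be )},\qquad
t=\frac qp ,$$
and we put $F=\qq (p,q)$. Let $\ka =1$ in the trapezoid case and $\ka =t$ in the
cyclic case. Once the angles are given, the shape of $Q$ is determined by
$$s=\sqrt \ka \left( \frac ab +\frac ba \right) .$$

We call a field embedding $\tau \colon F(s)\to \cc$ {\it positive} if $\tau (p)$ and
$\tau (q)$ are positive real numbers. A positive embedding is
\begin{itemize}
\item {\it circular}, if $\tau (s)$ is real and $|\tau (s)|<2\sqrt{\tau (\ka )}$;
\item {\it convex}, if $\tau (s)$ is real and $\tau (s)>1+\tau (\ka )$.
\end{itemize}
The identity is always convex; see \eqref{e6}. We say that {\it $Q$ satisfies
Condition} (S) if $s$ is algebraic over $F$, every positive embedding of $F(s)$
is circular or convex, and no two distinct convex embeddings agree on $F$.

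\begin{theorem}\label{t1}
Suppose that $t$ is algebraic and $F=\qq (t)$. Then $Q$ is self-similar if and
only if it satisfies Condition {\rm (S)}.
\end{theorem}

The hypothesis asks that $q/p$ generate the number field $\qq (p,q)$. Among the
pairs $(p,q)$ from a given number field, this can fail only on a proper
algebraic subset. For algebraic data, Condition (S) can be checked by a finite
computation. Theorem \ref{t1} is the combination of the next two results.

\begin{theorem}\label{t2}
For arbitrary $\al$ and $\be$, if $Q$ is self-similar, then it satisfies
Condition {\rm (S)}.
\end{theorem}

\begin{theorem}\label{t3}
Let $F$ be a number field which is totally real or equals $\qq (t)$. If $Q$
satisfies Condition {\rm (S)} and distinct convex embeddings take distinct values
at $t$, then $Q$ is self-similar.
\end{theorem}

For example, let $Q$ have angles $\pi /4, \pi /2, 3\pi /4, \pi /2$, and let
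$\mu =|AD||BC|/(ab)$. Then $F=\qq$, and $\mu =2s-3$ by \eqref{e8} below. Thus $Q$ is
self-similar if and only if $\mu$ is algebraic and its other conjugates lie in
$(-3-2\sqrt 2 ,-3+2\sqrt 2 )$. So it is self-similar for $\mu =\sqrt 2$, but not for
$\mu =2+\sqrt 2$ or $\mu =\sqrt{37}$.

\subsection{Arbitrary angles and rational angles}
The next two theorems involve quadrilaterals with unrestricted angles.

\begin{theorem}\label{t4}
For a real number $\la >1$ the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item Every trapezoid with $a/b=\la$ is self-similar.
\item Some trapezoid with $a/b=\la$ and $p,q\in \qq$ is self-similar.
\item $\la$ is algebraic, and each of its conjugates other than $\la$ and $1/\la$
has absolute value $1$.
\end{enumerate}
\end{theorem}

Rational numbers and Salem numbers satisfy (iii), while $\sqrt 2$ and the golden
ratio do not.

\begin{theorem}\label{t5}
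\begin{enumerate}[{\rm (i)}]
\item A self-similar quadrilateral is convex. It has two parallel sides, or is
cyclic, or its angles are integer multiples of the smallest one.
\item Up to similarity, there are at most countably many self-similar
quadrilaterals with given angles, unless they are parallelograms.
\item A trapezoid with rational $a/b$ is self-similar, and so is a cyclic
quadrilateral with rational $|AD||BC|/(ab)$. These are dense among the
trapezoids, respectively cyclic quadrilaterals, with any given angles.
\end{enumerate}
\end{theorem}

The hypothesis of Theorem \ref{t1} holds in the following situations.

\begin{proposition}\label{p}
We have $F=\qq (t)$ if $\be =\pi /2$. With finitely many exceptions, we also have
$F=\qq (t)$ if $\al /\pi$ and $\be /\pi$ are distinct rational numbers whose reduced
denominators $m,n$ satisfy $\gcd (m,n)>2$.
\end{proposition}

\begin{proof}
If $\be =\pi /2$, then $p=1/(1-t)$. In the second situation $F$ lies in a
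cyclotomic field, and each of its automorphisms replaces $\al ,\be$ by
$j\al ,j\be$ for some $j$ prime to $mn$. We must show that an automorphism fixing
$t$ is trivial. For such a $j$ we have
$\sin \al \, |\sin j\be |=\sin \be \, |\sin j\al |$.

Myerson \cite{M} determined the solutions of
$\sin \theta _1 \sin \theta _2 =\sin \theta _3 \sin \theta _4$ in rational multiples of
$\pi$ from $(0,\pi /2]$ with $\{ \theta _1 ,\theta _2 \} \ne \{ \theta _3 ,\theta _4 \}$. In
all but finitely many of them some $\theta _i$ equals $\pi /6$. Note that
$\sin \al \ne \sin \be$, and that $\sin \al =1/2$ is equivalent to $|\sin j\al |=1/2$,
and likewise for $\be$. Hence, apart from finitely many pairs $(\al ,\be )$, we get
$|\sin j\al |=\sin \al$ and $|\sin j\be |=\sin \be$. Then $j\equiv \pm 1$ modulo $m$ and
modulo $n$. The signs agree because $\gcd (m,n)>2$, so $p$ and $q$ are fixed.
\end{proof}

\begin{remark}\label{r}
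Our results do not give a complete classification. If the hypothesis of
Theorem \ref{t1} fails, as it does for transcendental $t$ or for isosceles
trapezoids with $\cos ^2 \al \notin \qq$, then Condition (S) is necessary, but we
prove sufficiency only in the cases covered by Theorems \ref{t3}--\ref{t5}. Also,
we do not know whether any of the countably many further quadrilaterals allowed
by Theorem \ref{t5} is self-similar.
\end{remark}

\subsection{Conjugate quadrilaterals}
Let $Q\subset \cc$ be any convex quadrilateral, labeled counterclockwise. Let
$L\not\subset \rr$ be a finitely generated subfield of $\cc$, closed under complex
conjugation, such that the sides of $Q$ are parallel to nonzero elements
$e_1 \stb e_4$ of $L$. In this subsection and in Section 2, $F$ denotes $L\cap \rr$.
Choose $w\in L$ with positive imaginary part, and use coordinates in the basis
$1,w$. Then the plane becomes $\rr ^2 \subset \cc ^2$, and $L$ becomes $F^2$.
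Automorphisms of $\cc$ act on $\cc ^2$ coordinatewise.

By a {\it $4$-gon} we mean a quadruple $X=(P_1 \stb P_4 )$ of points of $\cc ^2$, up
to translation. Its signed area $S(X)=\frac12 \sum \det (P_i ,P_{i+1})$ is a
quadratic form, and we write $\langle X,Y\rangle$ for the symmetric bilinear form
with $\langle X,X\rangle =S(X)$. We call $X$ {\it null} if $\langle X,\ol X\rangle =0$,
where the bar denotes coordinatewise conjugation. A real $4$-gon is
{\it crossed} if two opposite sides cross at an inner point of both.

\begin{lemma}\label{l1}
Suppose that $Q$ is self-similar and is not a parallelogram. Let
$\si \colon F\to \rr$ be an embedding with $\si (|e_i |^2 )>0$ for $i=1\stb 4$. Let
$\tau ,\tau '$ be automorphisms of $\cc$ extending $\si$, such that $\tau Q$ and
$\tau 'Q$ are not null. Then
\begin{enumerate}[{\rm (i)}]
\item $\tau Q$ and $\tau 'Q$ are proportional, or $\langle \tau Q,\tau 'Q\rangle =0$;
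\item $\tau Q$ is a complex multiple of a real $4$-gon which is not crossed.
\end{enumerate}
\end{lemma}

The proof uses conjugate tilings and their winding numbers, as in
\cite{L1,L2}. It also compares two conjugates of the same tiling by means of a
bilinear area, a kind of invariant that goes back to Dehn \cite{D} (see also
\cite{K}).

\subsection{A lemma on cones}
For sufficiency we reduce the problem to tiling a single parallelogram. We build
parallelograms by placing smaller ones side by side or one above the other, as
is done for rectangles in \cite{FR,LS}. These steps correspond to addition and
to the operation $u*v=uv/(u+v)$.

For an embedding $\tau$ of a number field $K$, put $K_\tau =\rr$ if $\tau$ is real,
and $K_\tau =\cc$ otherwise. Then $K_\rr =K\otimes _\qq \rr$ is the product of the
$K_\tau$, with one factor for each real embedding and each pair of complex
conjugate embeddings. We write $\tau$ also for the projection onto $K_\tau$.

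\begin{lemma}\label{l2}
Let $K\subset \rr$ be a number field. Let $P$ be a set of positive elements of $K$
that contains $1$ and is closed under $+$, $*$ and multiplication by positive
rationals. Let $\Ga$ be the closure of $P$ in $K_\rr$. Suppose that $t\in K$ is
positive, $t\Ga =\Ga$, and $P\cup \{ t\}$ generates the field $K$.
\begin{enumerate}[{\rm (i)}]
\item $\Ga$ is a convex cone with nonempty interior.
\item Let $\cE$ be a set of real embeddings taking distinct positive values at
$t$, and suppose that $\tau (\Ga )=K_\tau$ for every $\tau \notin \cE$. Then $P$
contains every $\mu \in K$ such that $\tau (\mu )>0$ for all $\tau \in \cE$.
\end{enumerate}
\end{lemma}

Sections 2 and 3 deal with necessity. Section 4 contains the dissections, and
Sections 5 and 6 complete the proof of sufficiency. Theorems \ref{t4} and
\ref{t5} are proved in the last two sections.

\section{Proof of Lemma \ref{l1}}

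Let $Q_1 \stb Q_n$ $(n\ge 2)$ be the tiles. We claim that a similarity mapping $Q$
onto $Q_j$ has linear part $r_j M_j$, where $r_j$ is real and $M_j$ is
$z\mapsto \omega _j z$ or $z\mapsto \omega _j \ol z$, with $\omega _j \in L$ and
$\si (|\omega _j |^2 )>0$. This holds if some side of $Q_j$ is parallel to an
$e\in L$ with $\si (|e|^2 )>0$, and then all sides of $Q_j$ have this property. So
the claim spreads from the boundary of $Q$ to all tiles, across common boundary
segments. Put $N_j =|\omega _j |^2$. The matrix of $M_j$ has entries in $F$ and
determinant $\ep _j N_j$, where $\ep _j =\pm 1$.

A {\it placement} is a map $\Phi$ from the set of all vertices of the tiles to
$\cc ^2$ with the following property: whenever two vertices $P,P'$ lie on a side
of a tile which is parallel to $e\in L$, the vector $\Phi (P)-\Phi (P')$ is a
complex multiple of $\si (e)$. The placements form a complex vector space. It is
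closed under coordinatewise conjugation, and it contains the restriction of
every automorphism extending $\si$.

Let $V$ be the two-dimensional space of $4$-gons whose sides are multiples of
$\si (e_1 )\stb \si (e_4 )$. A placement maps $Q$ to some $X_0 \in V$, and maps $Q_j$
to $\si (M_j )X_j$ for some $X_j \in V$. For collinear points we have
$\det (P,P')+\det (P',P'')=\det (P,P'')$. Hence signed area is additive, and
$S(X_0 )=\sum _j \si (N_j )S(X_j )$. Polarizing, we obtain
\begin{equation}\label{e1}
\langle X_0 ,Y_0 \rangle =\sum_{j=1}^n \si (N_j )\langle X_j ,Y_j \rangle
\end{equation}
for any two placements.

For the placement $\tau$ we have $X_0 =\tau Q$ and $X_j =\tau (r_j )\, \tau Q$. Put
$\rho _j =\sqrt{\si (N_j )}\, \tau (r_j )$, and define $\rho '_j$ similarly from $\tau '$.
Both $\langle \tau Q,\tau Q\rangle =\tau (S(Q))$ and $\langle \tau Q,\ol{\tau Q}\rangle$
are nonzero, so \eqref{e1} gives
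\begin{equation}\label{e2}
\sum \rho _j ^2 =\sum |\rho _j |^2 =1.
\end{equation}
Thus $\rho =(\rho _j )$ is a real unit vector, and so is $\rho '$.

\medskip \noindent
(i) Suppose that $\langle \tau Q,\tau 'Q\rangle \ne 0$ and that the two $4$-gons are not
proportional. By \eqref{e1} we have $\sum \rho _j \rho '_j =1$, so $\rho =\rho '$. Taking
linear combinations of $\tau$ and $\tau '$, we find for every $X\in V$ a placement
with $X_0 =X$ and $X_j =\tau (r_j )X$.

As $Q$ is not a parallelogram, we can label it so that the sum $\theta$ of its
angles at $C$ and $D$ exceeds $\pi$. The lines $AD$ and $BC$ meet at a point $E$.
Let $T$ be the degenerate $4$-gon $(A,B,E,E)$. Take the placement belonging to
$X=\tau T$, and compose it with $\tau ^{-1}$. The resulting map sends $Q$ to $T$ and
$Q_j$ to $r_j M_j T$. So it multiplies each side vector of each tile by a
positive number, except that the sides corresponding to $CD$ are multiplied by
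zero. It also collapses the side $CD$ of $Q$.

Consequently each of the tile sides lying on $CD$ corresponds to $CD$. If there
are $k$ of them, then adding the angles at their endpoints gives
$k\theta \le (k-1)\pi +\theta$. Hence $k=1$, and one tile is congruent to $Q$. This
contradicts $n\ge 2$.

\medskip \noindent
(ii) Applying (i) to $\tau$ and $\ol \tau$, we see that $\tau Q=cX$, where $X$ is real.
The numbers $\tau (r_j )$ are real. Therefore the real part of the placement
$c^{-1}\tau$ maps $Q$ to a copy of $X$, again denoted by $X$, and maps $Q_j$ to
$\phi _j (X)$. Here $\phi _j$ is a real affine map with linear part
$\tau (r_j )\si (M_j )$ and determinant $\ep _j \rho _j ^2 \ne 0$.

Let $f$ be the winding number function of $X$. The positively oriented boundary
of $Q_j$ is mapped to a curve with winding number $f\circ \phi _j ^{-1}$, since the
sign $\ep _j$ enters twice. Thus
\begin{equation}\label{e3}
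f=\sum_{j=1}^n f\circ \phi _j ^{-1}
\end{equation}
almost everywhere. By \eqref{e2} we have $\int |f|=\sum \int |f\circ \phi _j ^{-1}|$, so
there is no cancellation in \eqref{e3}.

Suppose that $X$ is crossed at $O$. Then $f=1_\Delta -1_{\Delta '}$, where the
triangles $\Delta ,\Delta '$ have only the vertex $O$ in common. It follows that
the triangles $\phi _j (\Delta )$ tile $\Delta$, and the triangles $\phi _j (\Delta ')$
tile $\Delta '$. In particular, $\phi _j (O)=O$ for every $j$. Since the triangles
$\phi _j (\Delta )$ all have the vertex $O$, their opposite sides lie on the line
$\ell$ containing the opposite side of $\Delta$. Hence $\phi _j (\ell )=\ell$.

The linear part of $\phi _j$ therefore has some $\si (e_i )$ as an eigenvector, and
its other eigenvalue is $1$. Then $e_i$ is an eigenvector of the similarity
$M_j$, so the eigenvalues of $M_j$ lie in $F$ and agree up to sign. The
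eigenvalues of $\tau (r_j )\si (M_j )$ also agree up to sign, and we conclude that
$\rho _j ^2 =1$ for every $j$. By \eqref{e2}, this is impossible for $n\ge 2$.
\hfill $\square$

\section{Proof of Theorem \ref{t2}}

Place $A$ at $0$, $B$ at $a$ and $E$ at $aw$, in the upper half-plane. Then
$w\ol w=p$ and $w+\ol w=1+p-q$. So $L=F(w)$ is closed under conjugation, and
$L\cap \rr =F$. The sides $AB$, $BC$, $DA$ are parallel to $1$, $1-w$, $w$. The side
$CD$ is parallel to $1$ in the trapezoid case, and to $w(1-w)$ in the cyclic
case. The squared lengths of these vectors are among $1,q,p,pq$. Hence Lemma
\ref{l1} applies to the restriction to $F$ of any positive embedding.

Put $\xi =a$ and $\eta =b/\sqrt \ka$. The similarity of the two triangles gives
$|EC|/|EB|=\eta /\xi$ and $|ED|/|EA|=\ka \eta /\xi$. Thus, in the basis $1,w$,
\begin{equation}\label{e4}
A=(0,0),\quad B=(\xi ,0),\quad C=(\eta ,\xi -\eta ),\quad D=(0,\xi -\ka \eta ).
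\end{equation}
We have
\begin{equation}\label{e5}
2S(Q)=\xi ^2 -\ka \eta ^2 ,\qquad s=\frac \xi \eta +\ka \frac \eta \xi ,
\end{equation}
and
\begin{equation}\label{e6}
s-1-\ka =\frac{(\xi -\eta )(\xi -\ka \eta )}{\xi \eta}>0.
\end{equation}

If $\eta /\xi$ were transcendental over $F$, an automorphism of $\cc$ fixing $F$
would send it to a nonreal number of absolute value different from
$1/\sqrt \ka$. The image of $Q$ would be neither null nor proportional to a real
$4$-gon, contrary to Lemma \ref{l1}. So $s$ is algebraic over $F$.

Normalize $\xi =1$. Let $\tau$ be a positive embedding, extended to an
automorphism of $\cc$. Write $\eta _1 ,\ka _1 ,s_1$ for the images of $\eta ,\ka ,s$.

If $\tau Q$ is null, then $\zeta =\sqrt{\ka _1}\, \eta _1$ has absolute value $1$, and
$\zeta \ne \pm 1$ since $S(Q)\ne 0$. Then $s_1 =\sqrt{\ka _1}(\zeta +\ol \zeta )$, and $\tau$
is circular.

If $\tau Q$ is not null, then $\eta _1$ is real and $\tau Q$ is not crossed. We have
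$\eta _1 >0$, since otherwise the images of $BC$ and $DA$ would cross at $(0,1)$.
The numbers $1-\eta _1$ and $1-\ka _1 \eta _1$ are the second coordinates of the
images of $C$ and $D$. Also, the affine function
$$(x,y)\mapsto 1-\ka _1 \eta _1 +(\ka _1 -1)x-y$$
vanishes at the images of $C$ and $D$, and takes the values $1-\ka _1 \eta _1$ and
$\ka _1 (1-\eta _1 )$ at $A$ and $B$. So if $1-\eta _1$ and $1-\ka _1 \eta _1$ had opposite
signs, the images of $AB$ and $CD$ would cross. Therefore they have the same
sign, and the identity in \eqref{e6} shows that $\tau$ is convex.

Finally, let $\tau ,\tau '$ be convex embeddings that agree on $F$. Since
$1+\ka _1 \ge 2\sqrt{\ka _1}$, they are not circular, and so $\tau Q$ and $\tau 'Q$ are
not null. By Lemma \ref{l1}, either $\tau '(\eta )=\eta _1$ or
$\ka _1 \eta _1 \tau '(\eta )=1$. In both cases \eqref{e5} gives $\tau '(s)=s_1$, so
$\tau =\tau '$ on $F(s)$. \hfill $\square$

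\section{The dissections}

In this section the angles are arbitrary. We call a polygon {\it tileable} if it
can be cut into finitely many polygons similar to $Q$.

The {\it index} of a trapezoid with parallel sides $a'>b'$ is $(a'+b')/(a'-b')$.
Let $\cX$ be the set of indices of the tileable trapezoids with angles $\al ,\be$
on the longer base. Let $\cA$ be the set of $h>0$ for which the parallelogram with
angle $\al$ and sides $h,\sqrt p$ is tileable. Define $\cB$ in the same way using
$\be$ and $\sqrt q$. Over the side $h$, these parallelograms have the same height as
the trapezoids above with $a'-b'=1$.

\begin{lemma}\label{l3}
\begin{enumerate}[{\rm (i)}]
\item $\cX \subset \cA \cap \cB$.
\item $\cA$ and $\cB$ are closed under $+$, $*$ and multiplication by positive
rationals.
\item If $h\in \cA$ then $p/h\in \cA$. If $h\in \cB$ then $q/h\in \cB$.
\item If $y\in \cX$ and $h\in \cA \cup \cB$, then $y+h\in \cX$.
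\item If $y\in \cX$ and $\la =(y-1)/(y+1)$, then
$y_N =(1+\la ^N )/(1-\la ^N )\in \cX$ for every $N\ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), join a trapezoid to its reflection in the midpoint of either leg. For
(ii), put two parallelograms side by side or one above the other. Doing this with
$N$ equal ones gives $Nh$ and $h/N$. For (iii), exchange the roles of the two
sides. Attaching a parallelogram to the appropriate leg of a trapezoid changes
the index from $y$ to $y+2h$, and this gives (iv) by (ii). For (v), stack $N$
copies of the trapezoid, scaled by $1,\la \stb \la ^{N-1}$.
\end{proof}

We now define three numbers $x,z,\mu$. In the trapezoid case let
\begin{equation}\label{e7}
x=\frac{a+b}{a-b},\qquad z=x^2 =\frac{s+2}{s-2},\qquad
\mu =\frac{ab}{(a+b)^2}=\frac{1}{s+2} .
\end{equation}
In the cyclic case let
\begin{equation}\label{e8}
x=\frac{a^2 +b^2}{a^2 -b^2},\quad z=x^2 =\frac{s^2}{s^2 -4t},\quad
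\mu =\frac{|AD||BC|}{ab}=p(s-1-t).
\end{equation}
The last equality follows from \eqref{e4} and \eqref{e6}.

\begin{lemma}\label{l4}
We have $x\in \cX$. In the cyclic case we also have $p(1+t-4t/s)x\in \cA$. In both
cases, if $\mu x\in \cA$, then $Q$ is self-similar.
\end{lemma}

The two dissections are shown in Figure \ref{f1}. The second is akin to P\'or's
dissection of a convex quadrilateral into five affine copies
\cite[Proposition 1]{HR}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0)--(2,0)--(3,3)--(1,3)--cycle;
\draw[thick] (0,0) node[below]{$A$}--(6,0) node[below]{$B$}
 --(4,3) node[above]{$C$}--(1,3) node[above]{$D$}--cycle;
\draw (2,0)--(3,3) (2.667,2)--(4.667,2);
\begin{scope}[xshift=7.5cm]
\fill[gray!25] (0,0)--(2.980,0)--(4.292,2.272)--(1.312,2.272)--cycle;
\draw[thick] (0,0) node[below]{$A$}--(5,0) node[below]{$B$}
 --(5,2.598) node[right]{$C$}--(2.375,4.114) node[above]{$D$}--cycle;
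\draw (2.980,0) node[below]{$G$}--(4.610,2.823);
\draw (4.258,2.213)--(5,2.213) (1.312,2.272)--(4.292,2.272);
\draw (5,1.050)--(3.940,1.662) (3.550,2.272)--(3.550,3.435);
\end{scope}
\end{tikzpicture}
\caption{the white pieces are similar to $ABCD$}
\label{f1}
\end{figure}

\begin{proof}
In the trapezoid case $x$ is the index of $Q$. Take the homothetic copies of $Q$
with center $B$ and ratio $a/(a+b)$, and with center $C$ and ratio $b/(a+b)$. They
share a side of length $ab/(a+b)$. The rest of $Q$ is a parallelogram with angle
$\al$ and sides $ab/(a+b)$ and $(a-b)\sqrt p$. It is tileable if $\mu x\in \cA$.

In the cyclic case we use the coordinates \eqref{e4} with $\xi =1$. A coordinate
rectangle is tileable if and only if its width divided by its height belongs to
$\cA$. Put $\la =(b/a)^2 =t\eta ^2$. Then $x=(1+\la )/(1-\la )$ and $s=(1+\la )/\eta$.

The similarity mapping $E,A,B$ to $E,C,D$ has as its square the homothety with
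center $E$ and ratio $\la$. So $Q$ and its image form a trapezoid $T_1$ with
longer base $AB$ and index $x$. Thus $x\in \cX$. Using the intersection of the
lines $AB$ and $DC$ instead of $E$, we get a tileable trapezoid $T_2$ with longer
base $AD$. The ratio of its bases is
$$\la '=\frac{|BC|^2}{|AD|^2}=\frac{t(1-\eta )^2}{(1-t\eta )^2},\qquad \text{so that}
\qquad 1-\la '=\frac{(1-t)(1-\la )}{(1-t\eta )^2}.$$
In our coordinates the bases of $T_2$ are vertical, and its legs have slopes $0$
and $t-1$. Therefore the homothetic copy of $T_2$ of width $1$ has bases
\begin{equation}\label{e9}
\frac{(1-t\eta )^2}{1-\la}\qquad \text{and}\qquad \frac{t(1-\eta )^2}{1-\la}.
\end{equation}
Two such trapezoids form a coordinate rectangle of width $1$ and height
$$\frac{(1+t)(1+\la )-4t\eta}{1-\la}=\left( 1+t-\frac{4t}{s}\right) x.$$
By (iii) of Lemma \ref{l3}, this proves the second assertion.

Let $\ep =(1-\la )/(1-\la \eta )\in (0,1)$. Let $A'B'CD'$ be the homothetic copy of $Q$
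with center $C$ and ratio $1-\ep$. The line $D'A'$ meets $AB$ at $G=(\ep \eta ,0)$.
The trapezoid $GBB'A'$ has bases $1-\ep \eta$ and $1-\ep =\la (1-\ep \eta )$, so it is
similar to $T_1$.

The remaining trapezoid $AGD'D$ has width $\ep \eta$. Remove from it the homothetic
copy of $T_2$ with leg $DD'$. By \eqref{e9}, what is left is a coordinate
rectangle of width $\ep \eta$ and height
$$1-t\eta -\frac{\eta (1-t\eta )^2}{1-\la \eta}
=\frac{(1-t\eta )(1-\eta )(1+\la )}{1-\la \eta}=\ep \eta \, (s-1-t)\, x>0 .$$
Its width divided by its height is $p/(\mu x)$. By (iii) of Lemma \ref{l3}, it is
tileable if $\mu x\in \cA$.
\end{proof}

\section{Proof of Lemma \ref{l2}}

(i) Clearly $\Ga$ is a convex cone. The field $K_0$ generated by $P$ is generated
by a positive rational combination of elements of $P$, that is, by a single
$v\in P$. For every positive rational $r$ we have $r*v=r-r^2 /(r+v)\in P$. Any
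$[K_0 :\qq ]$ of the numbers $1/(r+v)$ are linearly independent over $\qq$, since a
relation would give a polynomial equation of too small a degree for $v$. So the
real span of $\Ga$ contains $K_0$. It is also invariant under multiplication by
$t$, and hence equals $K_\rr$.

\medskip \noindent
(ii) By continuity, $u*v\in \Ga$ whenever $u,v\in \Ga$ and $u+v$ is invertible.

Let $\tau \notin \cE$. We first show that $\Ga$ contains the factor $K_\tau$ of $K_\rr$.
As $\Ga$ is convex with nonempty interior and $\tau (\Ga )=K_\tau$, the interior of
$\Ga$ also projects onto $K_\tau$. Choose an interior point $v$ such that
$\tau (v)=-1$ and no other coordinate of $v$ equals $-1$. Let $c$ be a nonzero
element of the factor $K_\tau$, and let $c'$ be its inverse in that factor. For
small $\delta >0$ the cone $\Ga$ contains
$$\delta \cdot \big( 1*(v+\delta c')\big) =\delta -\frac{\delta}{1+v+\delta c'},$$
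which tends to $-c$ as $\delta \to 0$. Thus $K_\tau \subset \Ga$. So we can change the
coordinates outside $\cE$ of a point of $\Ga$ arbitrarily without leaving $\Ga$.

Next let $r$ be a positive rational. If $0\ne v\in K\cap \Ga$, then $\Ga$ contains
$$(tv)*(rv)=\frac{rt}{t+r}\, v\qquad \text{and}\qquad v*(rv/t)=\frac{r}{t+r}\, v.$$
Hence $\Ga$ contains all positive powers of $m=t/(t+r)^2$. Let $\tau \in \cE$. If $r$
is close to $\tau (t)$, then $\tau (m)>\tau '(m)>0$ for all other $\tau '\in \cE$.
Replace the coordinates of $m^N /\tau (m)^N$ outside $\cE$ by zero, and let
$N\to \infty$. We find that the element $1$ of the factor $K_\tau$ lies in $\Ga$.

Consequently $\Ga$ contains every $v$ with $\tau (v)\ge 0$ for all $\tau \in \cE$, and
$\mu$ is an interior point of $\Ga$. Then $\mu$ belongs to the real convex cone
generated by $P$. By Carath\'eodory's theorem, it is a positive combination of
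linearly independent elements of $P$. Since $\mu \in K$, the coefficients are
rational, and so $\mu \in P$. \hfill $\square$

\section{Proof of Theorem \ref{t3}}

Let $K=F(s)$. It contains the numbers $z$ and $\mu$ of \eqref{e7} or \eqref{e8}.
Put
$$P=\{ v\in K: vx\in \cA \} ,\qquad P'=\{ v\in K: vx\in \cB \} .$$
By Lemma \ref{l4} it is enough to show that $\mu \in P$. We apply Lemma \ref{l2},
taking for $\cE$ the set of convex embeddings. They take distinct positive values
at $t$ by assumption, and they are positive at $\mu$ by \eqref{e7} and \eqref{e8}.

By Lemma \ref{l3}, $P$ contains $1$ and has the required closure properties. If
$v\in P$, then $(1+Nv)x\in \cX \subset \cB$, so $v+1/N\in P'$ for every $N\ge 1$. The
same holds with $P$ and $P'$ exchanged. Hence they have the same closure $\Ga$.
The map $v\mapsto p/(zv)$ preserves $P$, and $v\mapsto q/(zv)$ preserves $P'$. So
both maps send invertible elements of $\Ga$ to $\Ga$. Composing them in the two
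orders, we get $t^{\pm 1}P\subset \Ga$, and thus $t\Ga =\Ga$.

The set $P$ contains $p/z$, and it contains $x_2 /x=(1+1/z)/2$ by (v) of Lemma
\ref{l3}. In the cyclic case it also contains $p(1+t-4t/s)$. Therefore the field
generated by $P$ and $t$ contains $z,p,q$ and $s$, and equals $K$. By (i) of Lemma
\ref{l2}, each $\tau (\Ga )$ is a convex cone with nonempty interior in $K_\tau$. It
remains to prove that $\tau (\Ga )=K_\tau$ whenever $\tau$ is not convex.

\medskip \noindent
Case I: $\tau$ is positive. By Condition (S) it is circular. Then $\tau$ is real,
and $\tau (z)<0$ by \eqref{e7} and \eqref{e8}. So $\tau (\Ga )$ contains $1$ and the
negative number $\tau (p/z)$, and equals $\rr$.

\medskip \noindent
Case II: $\tau (t)$ is not a positive real number. Then $-1$ is a nonnegative real
combination of powers of $\tau (t)$. As $t\Ga =\Ga$, the cone $\tau (\Ga )$ is a linear
subspace with nonempty interior, and equals $K_\tau$.

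\medskip \noindent
Case III: $\tau (t)>0$, but $\tau$ is not positive. By our assumption on $F$, the
number $\tau (p)$ is real, and so it is negative. Extend $\tau$ to $K(x)$, and
consider the cone $H=\tau (x)\tau (\Ga )\subset \cc$.

Let $y=(1+v)x$, where $v\in P\cup \{ 0\}$. Then $y\in \cX$. The numbers $y_N$ of Lemma
\ref{l3} are odd rational functions of $y$, so they lie in $Kx$. Since $y_N$ and
$p/y_N$ belong to $\cA$, we have
\begin{equation}\label{e10}
\tau (y_N )\in H\quad \text{and}\quad -1/\tau (y_N )\in H\qquad (N\ge 1).
\end{equation}
If $\tau (y)$ is not real, then neither is $\zeta =\tau ((y-1)/(y+1))$, and
\begin{equation}\label{e11}
{\rm Im}\, \tau (y_N )=\frac{2\, {\rm Im}\, \zeta ^N}{|1-\zeta ^N |^2}
\quad \text{takes both signs as $N$ varies.}
\end{equation}

Suppose that $\tau$ is real on $K$. Then $\tau (x)$ is real or purely imaginary.
Take $y=x$. Using \eqref{e10}, together with \eqref{e11} if $\tau (x)$ is imaginary,
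we see that $H$ is a full line. So $\tau (\Ga )=\rr$.

Suppose that $\tau$ is not real on $K$. Since $\tau (P)$ is dense in an open subset
of $\cc$, we can choose $y$ so that $\tau (y)$ is neither real nor purely
imaginary. Then $|\zeta |\ne 1$, and $\tau (y_N )$ tends to $1$ or to $-1$. By
\eqref{e10} the closure of $H$ contains the real axis, and by \eqref{e11} it
contains points on both sides of it. So the convex cone $H$ is dense in $\cc$,
and therefore $H=\cc$ and $\tau (\Ga )=\cc$. \hfill $\square$

\section{Proof of Theorem \ref{t4}}

Here $s=\la +1/\la$, and (iii) says that $s$ is algebraic and its other conjugates
lie in $(-2,2)$. The implication (i)$\Rightarrow$(ii) is trivial. If $F=\qq$, then
every embedding is positive and the identity is convex. So Theorem \ref{t2} gives
(ii)$\Rightarrow$(iii).

Assume (iii), and let the angles be arbitrary. We apply Lemma \ref{l2} with
$K=\qq (s)$, $P=\{ v\in K: vx\in \cA \}$, $\cE =\{ {\rm id}\}$, and with $1$ in place of
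$t$. The element $(1+1/z)/2$ of $P$ generates $K$. Every embedding
$\tau \ne {\rm id}$ is real and has $\tau (z)<0$. Extending it to $K(x)$ and using
\eqref{e11} with $y=x$, we see that $\tau$ takes both signs on the elements $x_N /x$
of $P$. Hence $\mu \in P$, and Lemma \ref{l4} gives (i). \hfill $\square$

\section{Proof of Theorem \ref{t5}}

(i) Suppose that a nonconvex quadrilateral $Q$ is cut into $n\ge 2$ similar copies.
The reflex vertices of the tiles are distinct points. Each is the reflex vertex of
$Q$, or an interior point at which the angles of the tiles add up to $2\pi$. All
the angles of the tiles add up to $2\pi n$. So exactly $n-1$ of these points are
interior, the angles at the vertices of $Q$ account for the remaining $2\pi$, and
there are no other vertices. Then the longest side of $Q$ is contained in a side
of a tile, which is impossible.

Now let $Q$ be convex and self-similar, and suppose that no two of its angles add
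up to $\pi$. Let $\ep$ be its smallest angle. Call an angle of $Q$ {\it flat} if it
is a term in some sum of angles of $Q$ (repetitions allowed) that equals $\pi$.
Iterating the dissection, we may assume that the diameters of the tiles are less
than the shortest side of $Q$. If a vertex of a tile fills a corner of $Q$ alone,
then its two neighbors lie inside sides of $Q$, and so their angles are flat.
Applying this to the smallest corner, we can label $Q$ as $ZUMV$ so that the angle
at $Z$ is $\ep$ and the angles at $U$ and $V$ are flat.

Suppose that the angle at $M$ is not flat. Then every corner is filled by a copy
of $Z$, by a copy of $M$, or by several smaller angles. By induction on size,
every angle of $Q$ is a sum of copies of the angles at $Z$ and $M$. A flat angle
cannot involve $M$, so every flat angle is a multiple of $\ep$. Then so is $\pi$,
and so is the angle at $M$.

Suppose that the angle at $M$ is flat. Let $f\le g\le h$ be the angles at $U,M,V$
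in increasing order. Then $h+\ep \le \pi$, and equality is excluded, so $f+g>\pi$.
In a sum equal to $\pi$ that contains $g$ or $h$, all other terms are less than $f$,
and thus equal $\ep$. Hence $\pi -g$ and $\pi -h$ are multiples of $\ep$, and so is
$f=(\pi -g)+(\pi -h)-\ep$. In a sum equal to $\pi$ that contains $f$, all other terms
are less than $g$, and thus equal $\ep$ or $f$. Therefore $\pi$, $g$ and $h$ are
multiples of $\ep$ as well.

\medskip \noindent
(ii) Fix the directions of the sides. Let $L$ be generated by $i$ and the
Cartesian coordinates of unit vectors in these directions, and put $F=L\cap \rr$.
The $4$-gons with these directions form a two-dimensional space with a basis
defined over $F$. The shape of $Q$ is determined by the ratio $u$ of its two
coordinates in such a basis. The ratios of the $4$-gons that are neither null nor
proportional to a real one form a nonempty open subset of $\cc$. If $u$ were
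transcendental over $F$, an automorphism fixing $F$ would move it into this set,
contrary to Lemma \ref{l1}. So $u$ is infinite or algebraic over the countable
field $F$.

\medskip \noindent
(iii) In both cases $\mu$ is rational. Hence $\mu x\in \cA$ by Lemma \ref{l3}, and $Q$
is self-similar by Lemma \ref{l4}. For fixed angles, $\mu$ is a continuous and
strictly monotone function of $\eta /\xi \in (0,1)$, which gives the density.
\hfill $\square$

\begin{thebibliography}{99}

\bibitem{D} M. Dehn, \"Uber Zerlegung von Rechtecken in Rechtecke,
{\it Math. Ann.} {\bf 57} (1903), 314--332.

\bibitem{FR} C. Freiling and D. Rinne, Tiling a square with similar rectangles,
{\it Math. Res. Lett.} {\bf 1} (1994), 547--558.

\bibitem{HR} E. Hertel and C. Richter, Self-affine convex polygons,
{\it J. Geom.} {\bf 98} (2010), 79--89.

\bibitem{K} R. Kenyon, Tilings of convex polygons,
{\it Ann. Inst. Fourier} {\bf 47} (1997), 929--944.

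\bibitem{L1} M. Laczkovich, Tilings of polygons with similar triangles,
{\it Combinatorica} {\bf 10} (1990), 281--306.

\bibitem{L2} M. Laczkovich, Irregular tilings of regular polygons with similar
triangles, arXiv:2002.12013.

\bibitem{L3} M. Laczkovich, Quadrilateral reptiles, arXiv:2205.11068.

\bibitem{LS} M. Laczkovich and G. Szekeres, Tilings of the square with similar
rectangles, {\it Discrete Comput. Geom.} {\bf 13} (1995), 569--572.

\bibitem{M} G. Myerson, Rational products of sines of rational angles,
{\it Aequationes Math.} {\bf 45} (1993), 70--82.

\bibitem{R} C. Richter, Families of irreptiles,
{\it Elem. Math.} {\bf 64} (2009), 109--121.

\bibitem{Sz} B. Szegedy, Tilings of the square with similar right triangles,
{\it Combinatorica} {\bf 21} (2001), 139--144.

\end{thebibliography}
\end{document}
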